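\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title[Rigidity and global rigidity with polyhedral norms]{Rigidity and global rigidity of body-bar frameworks with polyhedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C25, 52A21, 52A39}
\keywords{Body-bar framework, polyhedral norm, Tay's theorem, global rigidity, mixed volume}

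\begin{abstract}
We characterise rigidity and global rigidity for body-bar frameworks in $\bR^d$, for every $d\geq2$ and every polyhedral norm.
Bodies of any prescribed generic shape can be translated into an infinitesimally rigid position if and only if the underlying multigraph has $d$ edge-disjoint spanning trees. The bars may be taken arbitrarily long in comparison with the bodies.
An open set of globally rigid frameworks exists if and only if $d$ such trees remain after the deletion of any edge.
An analogue of Laman's theorem follows, in all dimensions, for bar-joint graphs made of rigid blocks joined along a forest. The case of arbitrary bar-joint graphs with $d\geq3$ is not settled.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A body-bar framework in $\bR^d$ consists of finitely many rigid bodies together with bars of fixed length, each attached to two of the bodies. Its structure is recorded by a loopless multigraph with a vertex for each body and an edge for each bar. When the bodies are single points one has a bar-joint framework. A framework is rigid if the bar lengths determine the relative positions of the bodies locally, and globally rigid if they determine them outright.
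In the Euclidean setting, Laman \cite{Lam} characterised the generically rigid bar-joint graphs in the plane. For body-bar frameworks the answers are known in every dimension: Tay \cite{tay} showed that generic rigidity is equivalent to the existence of $\binom{d+1}{2}$ edge-disjoint spanning trees, and Connelly, Jord\'an and Whiteley \cite{cjw} showed that generic global rigidity is equivalent to the persistence of this property under deletion of any edge.

In this article the norm is polyhedral, so that its unit ball is a polytope $\P$. Kitson \cite{kit} asked which graphs have minimally rigid bar-joint placements for such a norm. He proved that they are $(d,d)$-tight (equivalently, edge-disjoint unions of $d$ spanning trees) and that the converse holds when $d=2$. This extended work of Kitson and Power \cite{kit-pow} and was in turn extended to all non-Euclidean planes by Dewar \cite{dew-plane}. Partial results in higher dimensions for the smooth $\ell^q$ norms are given in \cite{dkn}, and an analogue of Tay's theorem for those norms is given in \cite{kit-pow-2}. Global rigidity of bar-joint frameworks with polyhedral norms has been studied by Dewar \cite{dew-glob}.

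The special difficulty with a polyhedral norm is that the rigidity matrix is locally constant. Rigidity is therefore not a generic property, and a rigid framework says nothing about frameworks far away from it. If the points of attachment of the bars may be chosen freely then $d$ spanning trees give a rigid body-bar framework at once, by laying each tree in the cone of one facet (compare \cite{whi}). If the bodies are given, then the bar directions cannot be chosen independently and this argument is unavailable. We show that the spanning tree condition is nevertheless sufficient, and we also obtain the corresponding theorem for global rigidity. Neither answer depends on the choice of $\P$.

Section~\ref{Prelim} sets out the definitions and the necessary counting conditions.
In Section~\ref{Mixed} we introduce a genericity condition on the bodies and use a mixed subdivision, in the manner of Huber and Sturmfels \cite{hub-stu}, to find positions at which many bars lie on walls between facet cones.
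In Section~\ref{Tay} we deduce the analogue of Tay's theorem for prescribed bodies (Theorem~\ref{TayThm}) and a formula for the maximal rank. No graph moves are used.
In Section~\ref{Global} we prove the analogue of the theorem of Connelly, Jord\'an and Whiteley (Theorem~\ref{GlobalThm}) by successively contracting monochrome cycles.
In Section~\ref{BarJoint} we return to bar-joint frameworks. Kitson's count is shown to be exact in every dimension once the joints have an arbitrarily small generic size (Corollary~\ref{SmallJoints}), and it is exact with point joints for graphs made of rigid blocks joined along a forest (Theorem~\ref{Blocks}).
These results fall short of a full answer to Kitson's question for $d\geq3$. Example~\ref{K34} shows where the method stops.

\section{Preliminaries}
\label{Prelim}

Let $\P$ be a convex symmetric $d$-dimensional polytope in $\bR^d$, $d\geq2$, and write $\|\cdot\|$ for the norm with unit ball $\P$. For each facet $F$ let $\varphi_F$ be the linear functional which equals $1$ on $F$. Then
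\[\|x\|=\max_F\,\varphi_F(x).\]
The facet $F$ attains this maximum exactly when $x\in\cone(F)$, and it is the only facet to do so exactly when $x$ lies in the interior $\cone(F)^\circ$. The functionals $\varphi_F$ are the extreme points of the polar polytope, so no three of them are collinear. Every isometry has the form $x\mapsto gx+q$, where $g$ belongs to the finite group $\Gamma$ of linear isometries (see \cite[Section 1]{kit}).

Throughout we fix an extreme point $x_0$ of $\P$ and denote by $\F_0$ the set of facets containing $x_0$. We also fix $F_1,\ldots,F_d\in\F_0$ for which the functionals $\varphi_i=\varphi_{F_i}$ are linearly independent.

Let $H=(B,E)$ be a finite loopless multigraph with $n$ vertices. Orient each edge $e$ from a vertex $e^-$ to a vertex $e^+$. For $q:B\to\bR^d$ put
\[\partial_eq=q_{e^+}-q_{e^-}.\]
This depends only on the class of $q$ in the quotient $\Q$ of $(\bR^d)^B$ by the constant maps. We write $N=\dim\Q=d(n-1)$.

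A \emph{body-bar framework} $(H,a)$ assigns to each edge $e$ two points $a_e^+,a_e^-\in\bR^d$, at which the bar $e$ is attached to the bodies $e^+$ and $e^-$. Its \emph{bar vectors} are
\[s_e=a_e^+-a_e^-,\qquad s=(s_e)_{e\in E}\in(\bR^d)^E.\]
Translating each body $b$ by $q_b$ gives the \emph{translate} of $(H,a)$ by $q$, which has bar vectors $s_e+\partial_eq$. Reversing an edge changes the signs of $s_e$ and $\partial_e$ and replaces each facet by its negative. None of the notions below is affected, and we shall choose orientations as convenient.

A \emph{motion} of $(H,a)$ is a family of isometries $(\phi_b)_{b\in B}$ such that
\[\|\phi_{e^+}(a_e^+)-\phi_{e^-}(a_e^-)\|=\|s_e\|\qquad\text{for all }e\in E.\]
It is \emph{trivial} if all the $\phi_b$ are equal. The framework is \emph{rigid} if every motion sufficiently close to the identity is trivial, and \emph{globally rigid} if every motion is trivial.

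A \emph{labelling} is a family of facets $\mathbf F=(F_e)_{e\in E}$. Its \emph{rigidity matrix} has as rows the functionals $\varphi_{F_e}\circ\partial_e$ on $\Q$. We say that $s$, or $(H,a)$, is \emph{well-positioned} if $s_e\in\cone(F_e)^\circ$ for some (necessarily unique) labelling. In that case
\begin{equation}
\label{linear}
\|s_e+\partial_eq\|=\|s_e\|+\varphi_{F_e}(\partial_eq)\qquad\text{for all small }q.
\end{equation}
The \emph{infinitesimal flexes} are the elements of $\Q$ annihilated by every row, and we call $s$, or $(H,a)$, \emph{infinitesimally rigid} if the only infinitesimal flex is zero. Isometries close to the identity are translations, so by (\ref{linear}) rigidity and infinitesimal rigidity coincide for well-positioned frameworks. These are the natural extensions of the bar-joint definitions in \cite{kit}.

We call $H$ \emph{$d$-tree-connected} if it has $d$ edge-disjoint spanning trees, and \emph{redundantly $d$-tree-connected} if, in addition, so does $H-e$ for every edge $e$. An edge \emph{crosses} a partition of $B$ if its ends lie in different parts.

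\begin{theorem}[Tutte \cite{tut}, Nash-Williams \cite{nw1,nw2}]
\label{Trees}
Let $H$ be a loopless multigraph.
\begin{enumerate}[(i)]
\item $H$ is $d$-tree-connected if and only if every partition of $B$ into $k$ parts is crossed by at least $d(k-1)$ edges.
\item $H$ is a union of $d$ forests if and only if every set of $k\geq1$ vertices spans at most $d(k-1)$ edges.
\end{enumerate}
\end{theorem}

By (i), $H$ is redundantly $d$-tree-connected if and only if every partition into $k\geq2$ parts is crossed by at least $d(k-1)+1$ edges.

The next two facts are the body-bar forms of results in \cite[Sections 3 and 4]{kit}. A \emph{connected colouring} of $H$ is a map $\kappa:E\to\{1,\ldots,d\}$ for which every colour class is a connected spanning subgraph. We say that $s$ \emph{realises} $\kappa$ if $s_e\in\pm\cone(F_{\kappa(e)})^\circ$ for all $e$.

\begin{lemma}
\label{Basic}
Let $s\in(\bR^d)^E$ be well-positioned.
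\begin{enumerate}[(i)]
\item If $s$ is infinitesimally rigid then $H$ is $d$-tree-connected.
\item If $s$ realises a connected colouring then $s$ is infinitesimally rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given a partition into $k$ parts, the elements of $\Q$ which are constant on each part form a space of dimension $d(k-1)$. Only the rows of crossing edges can be non-zero on this space, so there are at least $d(k-1)$ such edges.

(ii) If $u$ is an infinitesimal flex then $\varphi_i(u_b)$ is independent of $b$ for each $i$, because the $i$th colour class is connected and spanning. Hence $u$ is constant.
\end{proof}

\section{Transversality and mixed subdivisions}
\label{Mixed}

In this section we define the genericity condition which will be imposed on the bodies. We then prove a lemma on convex piecewise linear functions which takes the place of an inductive construction.

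\subsection{Transverse bar vectors}
Let $s\in(\bR^d)^E$ and $q\in\Q$. For each edge $e$ let $\F_e(q)$ be the set of facets $F$ with $s_e+\partial_eq\in\cone(F)$, and put
\[D_e(q)=\vspan\{(\varphi_F-\varphi_{F'})\circ\partial_e:F,F'\in\F_e(q)\}\subseteq\Q^\ast.\]
Note that $D_e(q)=0$ exactly when $\F_e(q)$ is a single facet. We say that $s$ is \emph{transverse} if the sum $\sum_eD_e(q)$ is direct for every $q\in\Q$. This property is unchanged by translating the bodies, so it is a condition on their shapes alone.

\begin{lemma}
\label{Transverse}
There are finitely many hyperplanes in $(\bR^d)^E$ outside which every $s$ is transverse. Moreover, if $s$ is transverse and an edge $f$ is added to $H$, then $s_f$ can be chosen so that the extended family is transverse.
\end{lemma}

\begin{proof}
Call a family $(\mathcal A_e)_{e\in E}$ of non-empty sets of facets \emph{dependent} if there exist functionals
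\[\psi_e\in\vspan\{\varphi_F-\varphi_{F'}:F,F'\in\mathcal A_e\},\]
not all zero, with $\sum_e\psi_e\circ\partial_e=0$. There are finitely many dependent families. Fix one choice of $(\psi_e)$ for each.

If $s$ is not transverse then $(\F_e(q))_{e\in E}$ is dependent for some $q$. The functionals $\varphi_F$, $F\in\F_e(q)$, agree at $s_e+\partial_eq$, so $\psi_e(s_e+\partial_eq)=0$ for every $e$. Summing over $e$ gives
\begin{equation}
\label{hyperplane}
\sum_e\psi_e(s_e)=0,
\end{equation}
which is the equation of a hyperplane.

For the second statement apply this argument to $H+f$. A dependent family with $\psi_f=0$ cannot occur at any $q$, since $s$ is transverse. For each of the remaining families, (\ref{hyperplane}) excludes only an affine hyperplane of values of $s_f$.
\end{proof}

\subsection{Mixed cells}
Let $K_1,\ldots,K_m$ be polytopes in an $m$-dimensional real vector space. We use two classical facts \cite[Section 5.1]{sch}. The volume of $\lambda_1K_1+\cdots+\lambda_mK_m$ is a polynomial in $\lambda_1,\ldots,\lambda_m\geq0$. The coefficient of $\lambda_1\cdots\lambda_m$, which is $m!$ times the mixed volume, is positive if there are segments $S_j\subseteq K_j$ with linearly independent directions.

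The following lemma is the standard existence of a mixed cell (see \cite{hub-stu}), in the form that we need.

\begin{lemma}
\label{Cell}
Let $W$ be a real vector space of dimension $m\geq1$. For $j=1,\ldots,m$ let $A_j\subset W^\ast$ be finite and let $c_j:A_j\to\bR$. For $w\in W$ let $A_j(w)$ be the set of $\alpha\in A_j$ maximising $\alpha(w)+c_j(\alpha)$, and let $L_j(w)$ be the span of the differences of elements of $A_j(w)$. Suppose that
\begin{enumerate}[(i)]
\item the sum $\sum_jL_j(w)$ is direct for every $w\in W$, and
\item there exist $\alpha_j,\alpha_j'\in A_j$ such that $\alpha_1-\alpha_1',\ldots,\alpha_m-\alpha_m'$ is a basis of $W^\ast$.
\end{enumerate}
Then there exists $w\in W$ with $\dim L_j(w)=1$ for every $j$.
\end{lemma}

\begin{proof}
Put $K_j=\conv A_j$, $K_j(w)=\conv A_j(w)$ and
\[\tilde K_j=\conv\{(\alpha,c_j(\alpha)):\alpha\in A_j\}\subset W^\ast\times\bR.\]
Let $\lambda_1,\ldots,\lambda_m>0$. The face of $\sum_j\lambda_j\tilde K_j$ on which $(\alpha,r)\mapsto\alpha(w)+r$ is maximal is the sum of the corresponding faces of the summands. It projects bijectively onto $\sum_j\lambda_jK_j(w)$. As $w$ varies these faces make up the upper boundary of $\sum_j\lambda_j\tilde K_j$, so those of their projections which are $m$-dimensional tile $\sum_j\lambda_jK_j$.

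A face of a Minkowski sum determines its summands. By (i), the tiles are therefore indexed by the set $\mathcal T$ of distinct tuples $(K_1(w),\ldots,K_m(w))$ whose dimensions add up to $m$. This set does not depend on the $\lambda_j$. Using (i) once more,
\[\vol\Big(\sum_j\lambda_jK_j\Big)=\sum_{(C_1,\ldots,C_m)\in\mathcal T}\lambda_1^{\dim C_1}\cdots\lambda_m^{\dim C_m}\,\vol\Big(\sum_jC_j\Big).\]
By (ii) the coefficient of $\lambda_1\cdots\lambda_m$ on the left is positive. Hence some tuple in $\mathcal T$ consists of segments.
\end{proof}

\section{An analogue of Tay's theorem}
\label{Tay}

In this section we characterise the multigraphs for which given generic bodies can be placed rigidly. The bodies will be spread out along a line in the direction $x_0$, in any order we please. We first find a position at which the bars of $d-1$ spanning trees all lie on walls, and then show that one of the adjacent well-positioned frameworks is rigid.

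\begin{theorem}
\label{TayThm}
Let $\|\cdot\|$ be a polyhedral norm on $\bR^d$ and let $H$ be a loopless multigraph with at least two vertices. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $H$ is $d$-tree-connected.
\item Some well-positioned framework $(H,a)$ is infinitesimally rigid.
\item Every framework $(H,a)$ with transverse bar vectors has a well-positioned, infinitesimally rigid translate.
\end{enumerate}
In (iii) one may prescribe any injective map $h:B\to\bR$. There is then $q:B\to\bR^d$ such that the translation $b\mapsto q_b+Rh(b)x_0$ has the required property for all sufficiently large $R$.
\end{theorem}

\begin{proof}
$(iii)\Rightarrow(ii)$ follows from Lemma~\ref{Transverse} and $(ii)\Rightarrow(i)$ is Lemma~\ref{Basic}.

$(i)\Rightarrow(iii)$. Let $T_1,\ldots,T_d$ be edge-disjoint spanning trees and put $I=T_1\cup\cdots\cup T_{d-1}$. Orient the edges so that $h(e^+)>h(e^-)$. For $q\in\Q$ let $\F_e^0(q)$ be the set of facets which maximise $\varphi_F(s_e+\partial_eq)$ among $F\in\F_0$. We have $\varphi_F(x_0)=1$ for $F\in\F_0$ and $\varphi_F(x_0)<1$ for every other facet. Hence, for each fixed $q$,
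\begin{equation}
\label{far}
\F_e(q+Rhx_0)=\F_e^0(q)\qquad\text{for all }e\text{ and all large }R.
\end{equation}
It is therefore enough to find $q$ such that each $\F_e^0(q)$ is a single facet and the resulting labelling has a rigidity matrix of rank $N$.

Let $Z\subseteq\Q$ consist of the classes of maps $q$ with $q_b-q_{b'}\in\bR x_0$ for all $b,b'$, and put $W=\Q/Z$. Then
\[\dim W=(d-1)(n-1)=|I|.\]
For $F,F'\in\F_0$ the functional $(\varphi_F-\varphi_{F'})\circ\partial_e$ vanishes on $Z$ and so belongs to $W^\ast$. Thus $\F_e^0(q)$ depends only on the image of $q$ in $W$. Let $D_e^0(q)\subseteq W^\ast$ be the span of these functionals for $F,F'\in\F_e^0(q)$. By (\ref{far}) and transversality, the sum $\sum_{e\in E}D_e^0(q)$ is direct for every $q$.

We apply Lemma~\ref{Cell} to the sets
\[A_e=\{(\varphi_F-\varphi_d)\circ\partial_e:F\in\F_0\},\qquad e\in I,\]
giving the element indexed by $F$ the weight $\varphi_F(s_e)$. The maximisers at $q$ correspond to the facets in $\F_e^0(q)$, so the first hypothesis holds. For the second, consider the $|I|$ differences
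\[(\varphi_i-\varphi_d)\circ\partial_e,\qquad e\in T_i,\quad 1\leq i\leq d-1.\]
If they all vanish at $q$ then each $(\varphi_i-\varphi_d)(q_b)$ is independent of $b$. The common kernel of the functionals $\varphi_i-\varphi_d$ is $\bR x_0$, so $q\in Z$. These differences therefore form a basis of $W^\ast$.

The lemma gives $q^0\in\Q$ with $\dim D_e^0(q^0)=1$ for all $e\in I$. Since no three of the $\varphi_F$ are collinear, $\F_e^0(q^0)$ consists of exactly two facets, $F_e^{(0)}$ and $F_e^{(1)}$, for each $e\in I$. Put
\[\rho_e^{(0)}=\varphi_{F_e^{(0)}}\circ\partial_e,\qquad\rho_e^{(1)}=\varphi_{F_e^{(1)}}\circ\partial_e,\qquad\delta_e=\rho_e^{(1)}-\rho_e^{(0)}.\]
By directness, $(\delta_e)_{e\in I}$ is a basis of $W^\ast$ and $D_e^0(q^0)=0$ for $e\notin I$. Thus for $e\notin I$ the set $\F_e^0(q^0)$ is a single facet $F_e$, and we write $\rho_e=\varphi_{F_e}\circ\partial_e$.

The $N$ functionals $\delta_e$ ($e\in I$) and $\rho_e$ ($e\in T_d$) form a basis of $\Q^\ast$. Indeed, a common zero $u$ lies in $Z$, so that $\partial_eu=\mu_ex_0$ for some scalars $\mu_e$. Then $\mu_e=\rho_e(u)=0$ for $e\in T_d$, whence $u=0$. By multilinearity of the determinant,
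\[0\neq\det\big((\delta_e)_{e\in I},(\rho_e)_{e\in T_d}\big)=\sum_{\epsilon\in\{0,1\}^I}\pm\det\big((\rho_e^{(\epsilon_e)})_{e\in I},(\rho_e)_{e\in T_d}\big).\]
Choose $\epsilon$ for which the corresponding term is non-zero.

As the $\delta_e$ are independent there exists $u\in\Q$ with $\delta_e(u)=2\epsilon_e-1$ for all $e\in I$. Let $q=q^0+\eta u$ with $\eta>0$ small. Then $\F_e^0(q)\subseteq\F_e^0(q^0)$ for every $e$. For $e\in I$ the sign of $\delta_e(u)$ breaks the tie in favour of $F_e^{(\epsilon_e)}$. Hence every $\F_e^0(q)$ is a single facet, and the rows of the resulting rigidity matrix indexed by $I\cup T_d$ are independent.
\end{proof}

\begin{corollary}
\label{Rank}
Let $H$ be any loopless multigraph and let $s$ be transverse. The largest rank of the rigidity matrix of a well-positioned translate of $s$ equals the largest number of edges in a union of $d$ forests in $H$.
\end{corollary}

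\begin{proof}
The rows of the edges within a set of $k$ vertices span a space of dimension at most $d(k-1)$. By Theorem~\ref{Trees}(ii), every independent set of rows comes from a union of $d$ forests.

Conversely, let $J$ be a union of $d$ edge-disjoint forests in $H$. Complete each forest to a spanning tree using new edges, obtaining a multigraph $H'$ with $N$ edges. The restriction of $s$ to $J$ is transverse, and it extends to a transverse family on $H'$ by Lemma~\ref{Transverse}. By Theorem~\ref{TayThm} there is a non-empty open set of translations for which the bars of $J$ are well-positioned with independent rows. The remaining bars of $H$ are well-positioned outside finitely many affine hyperplanes of $\Q$.
\end{proof}

The last statement of Theorem~\ref{TayThm} can fail for bodies which are single points, even when the graph is simple.

\begin{example}
\label{K34}
The complete bipartite graph $K_{3,4}$ is an edge-disjoint union of two spanning trees. Take the maximum norm on $\bR^2$, with $x_0=(1,1)$, and let $s=0$. Choose $h$ to be smaller on one vertex class than on the other. Given $q$, write $z(b)$ for the first coordinate of $q_b$ minus the second. For large $R$, the facet of a bar $e$ in the translate by $q+Rhx_0$ is determined by the sign of $z(e^+)-z(e^-)$. If this translate is well-positioned then all the bars at a vertex maximising $z$ have the same facet, and this vertex can be moved parallel to that facet. So no such translate is rigid.

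By \cite{kit-pow}, $K_{3,4}$ does have rigid placements. Thus for point joints the order of the vertices has to be chosen with care, whereas for generic bodies it is irrelevant.
\end{example}

\section{Monochrome cycles and global rigidity}
\label{Global}

In this section we characterise the multigraphs which have globally rigid frameworks. We treat motions by translations first, and then exclude the other isometries.

\subsection{Translations}
We say that $s\in(\bR^d)^E$ is \emph{determining} if the equations
\begin{equation}
\label{same}
\|s_e+\partial_eq\|=\|s_e\|,\qquad e\in E,
\end{equation}
have no solution in $\Q$ other than $q=0$. Every solution satisfies $\|\partial_eq\|\leq2\|s_e\|$. So if $H$ is connected then the solutions are uniformly bounded as $s$ ranges over a bounded set.

\begin{lemma}
\label{Open}
Every well-positioned determining family $s$ is infinitesimally rigid. The set of such families is open and is invariant under multiplication by positive scalars.
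\end{lemma}

\begin{proof}
By (\ref{linear}), a small multiple of an infinitesimal flex solves (\ref{same}). This proves the first statement, and shows that $H$ is connected if such a family exists. Invariance under scaling is clear.

Suppose that $s$ is well-positioned and determining, that $s^k\to s$, and that $q^k\neq0$ solves (\ref{same}) for $s^k$. Every limit point of the bounded sequence $(q^k)$ solves (\ref{same}) for $s$, so $q^k\to0$. For large $k$ both $s_e^k$ and $s_e^k+\partial_eq^k$ lie in the same open facet cone as $s_e$, for every $e$. Then $q^k$ is an infinitesimal flex of $s$, which is a contradiction.
\end{proof}

The following is a version of Hendrickson's necessary condition \cite{hen}. For bar-joint frameworks with polyhedral norms compare \cite{dew-glob}.

\begin{proposition}
\label{Necessary}
If some well-positioned family $s$ is determining then $H$ is redundantly $d$-tree-connected.
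\end{proposition}

\begin{proof}
Suppose not. Then some partition into $k\geq2$ parts is crossed by at most $M=d(k-1)$ edges. Let $E'$ be the set of crossing edges, and let $\Q'\subseteq\Q$ be the $M$-dimensional space of classes which are constant on each part. Since $s$ is infinitesimally rigid, $|E'|=M$ and the rows indexed by $E'$ restrict to a basis of $(\Q')^\ast$. Consider the map
\[L:\Q'\to\bR^{E'},\qquad q\mapsto(\|s_e+\partial_eq\|)_{e\in E'}.\]
It is continuous, and it is proper because $H$ is connected. Its image lies in the non-negative orthant, so its Brouwer degree is $0$. By (\ref{linear}) it agrees near $0$ with an affine isomorphism. If $0$ were the only preimage of $L(0)$ then the degree would be $\pm1$. Hence $L(q)=L(0)$ for some non-zero $q\in\Q'$. As $\partial_eq=0$ for $e\notin E'$, this $q$ solves (\ref{same}), which is a contradiction.
\end{proof}

A \emph{stress} of a labelling $\mathbf F$ is a vector $\omega\in\bR^E$ with $\sum_e\omega_e\,\varphi_{F_e}\circ\partial_e=0$. We write $S(\mathbf F)$ for the space of stresses, and call an edge \emph{stressed} if some stress is non-zero on it. The next lemma adapts Connelly's observation \cite{con-2} that a framework with the same bar lengths as a generic one shares its stresses.

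\begin{lemma}
\label{Stress}
There are finitely many hyperplanes in $(\bR^d)^E$ outside which the following holds. If $s$ is well-positioned and infinitesimally rigid, with labelling $\mathbf F$, and $q$ solves (\ref{same}), then $s_e+\partial_eq\in\cone(F_e)$ for every stressed edge $e$.
\end{lemma}

\begin{proof}
Call a pair of labellings $(\mathbf F,\mathbf F')$ \emph{separated} if some $\omega\in S(\mathbf F')$ is non-zero on an edge $e$ with $F_e\neq F_e'$. For each separated pair fix one such $\omega$ and exclude the hyperplane
\begin{equation}
\label{sep}
\sum_e\omega_e(\varphi_{F_e}-\varphi_{F'_e})(s_e)=0.
\end{equation}

Now let $s$ and $q$ be as in the statement, and choose $\mathbf F'$ with $s_e+\partial_eq\in\cone(F_e')$ for all $e$. Then (\ref{same}) reads
\[\varphi_{F'_e}(\partial_eq)=(\varphi_{F_e}-\varphi_{F'_e})(s_e),\qquad e\in E,\]
so (\ref{sep}) holds for every $\omega\in S(\mathbf F')$. Hence $(\mathbf F,\mathbf F')$ is not separated. That is, every stress of $\mathbf F'$ is supported on edges with $F'_e=F_e$, and in particular $S(\mathbf F')\subseteq S(\mathbf F)$. But
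\[\dim S(\mathbf F')\geq|E|-N=\dim S(\mathbf F),\]
since $s$ is infinitesimally rigid. The two spaces are therefore equal, and $F'_e=F_e$ on every stressed edge of $\mathbf F$.
\end{proof}

We now construct determining families. A cycle whose bars all point in the direction $x_0$ behaves like a taut loop of cables (compare \cite{con-1}) and locks its bodies together. Such a position is not well-positioned, but when the cycle is monochrome Lemma~\ref{Stress} allows us to perturb it.

\begin{proposition}
\label{Construct}
If $H$ is redundantly $d$-tree-connected then every connected colouring $\kappa$ of $H$ is realised by a determining family.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$. Since $|E|>d(n-1)$, some colour class $\kappa^{-1}(i)$ contains a cycle $C$, possibly of length two. Orient $C$ cyclically, so that $\sum_{e\in C}\partial_e=0$.

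Let $H'$ be obtained by identifying the vertices of $C$ and deleting loops. It is redundantly $d$-tree-connected, by the partition criterion, and $\kappa$ restricts to a connected colouring of $H'$. By induction this colouring is realised by a determining family $s'$. Define $s^\ast\in(\bR^d)^E$ by
\[s_e^\ast=\begin{cases}
x_0&\text{if }e\in C,\\
s_e'&\text{if }e\in E(H'),\\
\text{any point of }\cone(F_{\kappa(e)})^\circ&\text{otherwise.}
\end{cases}\]

We claim that $s^\ast$ is determining. Since $x_0$ is a vertex of $\P$ there is a linear functional $\psi$ whose maximum on $\P$ is attained only at $x_0$. Let $q$ solve (\ref{same}) for $s^\ast$. For $e\in C$ we have $x_0+\partial_eq\in\P$, so $\psi(\partial_eq)\leq0$, with equality only if $\partial_eq=0$. These numbers add up to zero around $C$, so $q$ is constant on the vertices of $C$. It therefore gives a solution of (\ref{same}) for $s'$ on $H'$, and so $q=0$. This proves the claim.

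Let $\mathbf F$ be the labelling with $F_e=F_i$ for $e\in C$ and $s_e^\ast\in\cone(F_e)^\circ$ for $e\notin C$. The indicator vector of $C$ is a stress of $\mathbf F$. Since $x_0\in F_i$, we may choose a sequence $s^k\to s^\ast$ of well-positioned families with labelling $\mathbf F$ which avoid the hyperplanes of Lemma~\ref{Stress}. Each $s^k$ realises $\kappa$, and so is infinitesimally rigid by Lemma~\ref{Basic}.

Suppose that no $s^k$ is determining, and let $q^k\neq0$ solve (\ref{same}) for $s^k$. The sequence $(q^k)$ is bounded and its limit points solve (\ref{same}) for $s^\ast$, so $q^k\to0$. For large $k$ we then have
\[s_e^k+\partial_eq^k\in\cone(F_e)\qquad\text{for every }e\in E.\]
For $e\notin C$ this holds because the vectors converge to the interior point $s_e^\ast$, and for $e\in C$ it holds by Lemma~\ref{Stress}. Now (\ref{same}) gives $\varphi_{F_e}(\partial_eq^k)=0$ for all $e$. So $q^k$ is a non-zero infinitesimal flex of $s^k$, which is a contradiction.
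\end{proof}

\subsection{Linear isometries}
It remains to prevent the bodies from being moved by different elements of $\Gamma$. For this we make the bars short in comparison with the bodies.

\begin{lemma}
\label{Linear}
Let $H$ be $2$-edge-connected. There is an open set $\mathcal W$ of frameworks $(H,a)$, containing a framework with $s=0$, such that every motion of a framework in $\mathcal W$ has the same linear part on all bodies.
\end{lemma}

\begin{proof}
Let $g:B\to\Gamma$ be non-constant. Some edge has ends on which $g$ differs, and this edge lies on a cycle $C_g$. Choose signs $\sigma_e$ with $\sum_{e\in C_g}\sigma_e\partial_e=0$ and put
\[\Lambda_g(a)=\sum_{e\in C_g}\sigma_e\big(g_{e^+}a_e^+-g_{e^-}a_e^-\big).\]
If $(H,a)$ has a motion with linear parts $g$, then $\Lambda_g(a)$ is the signed sum of the moved bar vectors around $C_g$, as the translation parts cancel. Hence
\[\|\Lambda_g(a)\|\leq\sum_{e\in C_g}\|s_e\|.\]
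Let $\mathcal W$ be the open set on which this inequality fails for each of the finitely many non-constant maps $g$. On frameworks with $a_e^+=a_e^-=c_e$ for all $e$, the right-hand side vanishes and each $\Lambda_g$ is a non-zero linear function of $c$. So $\mathcal W$ contains such a framework.
\end{proof}

\begin{theorem}
\label{GlobalThm}
Let $\|\cdot\|$ be a polyhedral norm on $\bR^d$ and let $H$ be a loopless multigraph with at least two vertices. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $H$ is redundantly $d$-tree-connected.
\item There is a non-empty open set of globally rigid frameworks $(H,a)$.
\item Some well-positioned framework $(H,a)$ is globally rigid.
\end{enumerate}
In (ii) the frameworks may be chosen to realise any given connected colouring of $H$.
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(iii)$ holds because well-positioned frameworks are dense.

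$(iii)\Rightarrow(i)$. The bar vectors of a globally rigid framework are determining, so Proposition~\ref{Necessary} applies.

$(i)\Rightarrow(ii)$. The multigraph $H$ is $2$-edge-connected, and it has a connected colouring $\kappa$, obtained by extending $d$ edge-disjoint spanning trees arbitrarily. By Proposition~\ref{Construct} and Lemma~\ref{Open}, the determining families which realise $\kappa$ form a non-empty open set $\mathcal O$ which is invariant under positive scaling. Let $\mathcal W$ be as in Lemma~\ref{Linear} and let $(c_e,c_e)_{e\in E}\in\mathcal W$. The frameworks in $\mathcal W$ with bar vectors in $\mathcal O$ form an open set. It contains $(c_e+\eta s_e,c_e)_{e\in E}$ for $s\in\mathcal O$ and small $\eta>0$, and so is non-empty.

Every motion of a framework in this set has a single linear part $g$. Composing with $g^{-1}$ gives a motion by translations, which is trivial because the bar vectors are determining.
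\end{proof}

In contrast with the Euclidean case, one cannot replace (ii) by a statement about all generic frameworks. Nor does the labelling decide the matter.

\begin{example}
Join two bodies by three bars in $(\bR^2,\|\cdot\|_\infty)$, all oriented the same way, and write $t=(t_1,t_2)$ for their relative translation. First let
\[s_1=(1,\tfrac9{10}),\qquad s_2=(-1,-\tfrac9{10}),\qquad s_3=(0,1).\]
The first two equations in (\ref{same}) force $t_1=0$ and $|t_2|\leq\frac1{10}$, and the third then gives $t_2=0$. So $s$ is determining. Deleting the third bar leaves a flexible framework, so the redundancy in Theorem~\ref{GlobalThm} is a property of the multigraph and not of the framework. The same phenomenon for bar-joint frameworks is noted in \cite{dew-glob}.

Now let $s_1=(1,0)$, $s_2=(-1,0)$ and $s_3=(0,\frac14)$. The labelling is the same as before, but $t=(0,-\frac12)$ solves (\ref{same}). For all nearby bar vectors there is again a non-zero solution, namely the vertical translation which reverses the second coordinate of $s_3$.
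\end{example}

\section{Bar-joint frameworks}
\label{BarJoint}

In this section we apply Theorem~\ref{TayThm} to a finite simple graph $G$. A placement $p:V(G)\to\bR^d$ gives a body-bar framework with $a_e^\pm=p_{e^\pm}$, and its infinitesimal flexes are those of the bar-joint framework $(G,p)$ in \cite{kit}, modulo constants. As in that paper, $G$ is called \emph{rigid} if it has a well-positioned, infinitesimally rigid placement.

Suppose first that the joints have positive size, so that the bar $e$ has vector $\partial_ep+s_e$ for some fixed offset $s_e$. However small the offsets are relative to the bars, the count of \cite{kit} is then exact.

\begin{corollary}
\label{SmallJoints}
Let $G$ be a graph with at least two vertices, let $s$ be transverse and let $\varepsilon>0$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $G$ is $(d,d)$-tight.
\item There is a placement $p$ with $\|s_e\|<\varepsilon\|\partial_ep\|$ for all $e$, such that the bar vectors $\partial_ep+s_e$ are well-positioned and infinitesimally rigid, and cease to be infinitesimally rigid when any bar is deleted.
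\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{Trees}, $G$ is $(d,d)$-tight if and only if it is $d$-tree-connected and has exactly $N$ edges. An infinitesimally rigid framework is minimally so if and only if it has exactly $N$ bars. Now apply Theorem~\ref{TayThm} with $p=q+Rhx_0$ and $R$ large.
\end{proof}

With point joints, generic offsets can be supplied by rigid subgraphs.

\begin{theorem}
\label{Blocks}
Let $\|\cdot\|$ be a polyhedral norm on $\bR^d$. Suppose that $V(G)$ is partitioned into blocks, each of which is a single vertex or induces a rigid subgraph, and that the crossing edges form a forest in $G$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $G$ is rigid in $(\bR^d,\|\cdot\|)$.
\item $G$ is $d$-tree-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is Lemma~\ref{Basic}.

$(ii)\Rightarrow(i)$. We may assume that there are at least two blocks. Let $H$ be the multigraph whose vertices are the blocks and whose edges are the crossing edges. It is $d$-tree-connected, by Theorem~\ref{Trees}. The placements of $G$ for which every block is well-positioned and infinitesimally rigid form a non-empty open set. Since the crossing edges form a forest in $G$, the linear map sending $p$ to the family of their bar vectors is surjective. By Lemma~\ref{Transverse} we can therefore choose $p$ in this open set so that the family is transverse for $H$.

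By Theorem~\ref{TayThm} the blocks can be translated so that the body-bar framework on $H$ is well-positioned and infinitesimally rigid. This does not alter the bar vectors within the blocks. An infinitesimal flex of the resulting placement of $G$ is constant on each block. It is thus an infinitesimal flex of the body-bar framework, and so is constant.
\end{proof}

The theorem may be iterated, with the graphs it produces serving as blocks. We finish by checking that there are blocks with which to begin.

\begin{example}
For every polyhedral norm there are rigid graphs with arbitrarily many vertices. Let $K$ be the closed Euclidean unit ball. For $1\leq i\leq d$ and $c\in K$ put
\[U_{i,c}=\{x\in K:x-c\in\pm\cone(F_i)^\circ\}.\]
For each $i$ these relatively open sets cover $K$. Indeed, given $x\in K$, choose $y\in\cone(F_i)^\circ$ which is not orthogonal to $x$ (or any $y\in\cone(F_i)^\circ$ if $x=0$). Then one of the points $c=x\pm\eta y$ lies in $K$ for small $\eta>0$.

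For each $i$ choose a minimal finite subcover. Let $X\subset K$ be any finite set which contains the points $c$ indexing these subcovers, together with a point of each non-empty intersection of two members of the same subcover. Join two points of $X$ by an edge of colour $i$ if their difference lies in $\pm\cone(F_i)^\circ$. Every point of $X$ is joined in colour $i$ to one of the index points of the $i$th subcover. Since $K$ is connected, these index points lie in a single component of colour $i$. The colouring is therefore connected, and the graph is rigid by Lemma~\ref{Basic}.
\end{example}

It remains open whether the forest hypothesis in Theorem~\ref{Blocks} can be removed when $d\geq3$. With all blocks single vertices, this is the assertion that every $(d,d)$-tight simple graph is minimally rigid for every polyhedral norm on $\bR^d$.

\end{document}
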